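\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[A short proof of Chen's conjecture for hypersurfaces]
{A short proof of Chen's biharmonic conjecture for hypersurfaces
in $\mathbb R^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen's conjecture predicts that biharmonic submanifolds of Euclidean
spaces are minimal. Fu, Hong and Zhan proved it for hypersurfaces in
$\mathbb R^5$ by a long elimination. It has recently been proved for
hypersurfaces of every dimension by continuing the solutions of a system
of ordinary differential equations. We give a shorter, self-contained
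proof by the continuation method. It needs no smooth principal frame, no
upper bound for the continued solution and no division into cases, and it
is the same in $\mathbb R^5$ as in every other dimension.
\end{abstract}

\maketitle

\section{Introduction}

Biharmonic maps, which go back to Eells and Lemaire \cite{EL}, are the
critical points of the squared $L^2$ norm of the tension field. For an
isometric immersion into a Euclidean space, biharmonicity means that the
mean curvature vector field satisfies
\[
\Delta\overrightarrow H=0 .
\]
Minimal immersions solve this equation, and in 1991 B.-Y. Chen \cite{Chen}
conjectured that there are no other solutions.

\medskip
\noindent{\bf Chen's conjecture}: {\em The mean curvature vector of a
biharmonic submanifold of $\mathbb R^m$ vanishes identically.}
\medskip

For hypersurfaces $M^n$ in $\mathbb R^{n+1}$, the case $n=2$ is due to
Chen and to Jiang \cite{Jiang}, and the case $n=3$ to Hasanis and Vlachos
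\cite{HV}. Dimitri\'c \cite{Dim} and Fu \cite{Fu} treated hypersurfaces
with at most two and three distinct principal curvatures, respectively.
Other additional hypotheses were considered in \cite{MOR,KU,FH,BSV}. Fu,
Hong and Zhan settled the case $n=4$ in \cite{FHZ} and the case $n=5$ in
\cite{FHZ2}. The proof in \cite{FHZ} first shows that the principal
curvatures are constant on the level sets of the mean curvature. It then
excludes several cases by eliminations, one of which ends in a polynomial
of degree $65$.

In 2026 the restriction on $n$ was removed by Abraham \cite{Ab}, by Wang
\cite{Wang}, and by Fu, Hong and Yang \cite{FHY}. The last two papers also
cover hyperbolic space. Both derive ordinary differential equations along
a gradient line of the mean curvature, continue the solution analytically,
and exclude each possible behavior at the end of its maximal interval.

The purpose of this paper is to give a simpler proof of the theorem of
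\cite{FHZ}. Setting $n=4$ would not shorten it, so we leave $n$ arbitrary.

\begin{theorem}\label{main}
Let $\phi:M^n\to\mathbb R^{n+1}$, $n\ge2$, be a biharmonic isometric
immersion. Then $\phi$ is minimal. In particular, $\mathbb R^5$ contains
no non-minimal biharmonic hypersurface.
\end{theorem}

Our framework comes from earlier work. The differential system in Lemma
\ref{system} is that of \cite{KU,FH}, and we diagonalize it along a single
curve as in \cite[Section 2]{Wang}. Its analytic continuation is the method
of \cite{Wang,FHY}. The monotone quantities in Lemma \ref{majorants} appear
in \cite{FHY}, which is the work closest to ours and which credits
\cite{Ab} with the monotonicity argument behind its main estimate. We know
\cite{Ab} only through that account.

We simplify the argument in two places. The first is the geometric
reduction. In \cite{FHZ,Wang,FHY} one restricts to an open set where the
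principal curvatures have constant multiplicities, takes smooth principal
frames there, and uses the simplicity of the principal curvature
$\lambda=-nH/2$. We avoid all three steps by testing the Codazzi equation
on the acceleration of the gradient lines (Lemma \ref{geodesic}).

The second is the end of the maximal interval, where the main work of
\cite{Wang,FHY} lies. We do not try to bound the solution there, nor do we
ask whether the interval is finite. Each of the other principal curvatures
$\lambda_2,\dots,\lambda_n$ has a natural majorant $r_i$, and maximality
implies that one of these, say $r_2$, is not integrable. One integration
then determines the asymptotic behavior:
\[
\lambda\to\infty,\qquad \lambda_2/\lambda\to-3,\qquad
\lambda_j/\lambda\to0\quad(j\ge3).
\]
As a result, the quotient $(\lambda-\lambda_2)/r_2$ is bounded and yet
grows at least like a positive power of $\lambda$, which is absurd.

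Section 2 derives the differential system, Section 3 continues its solution
and constructs the majorants, and Section 4 proves Theorem \ref{main}. We
assume only the fundamental equations of hypersurfaces and standard facts
about ordinary differential equations.

\section{Preliminaries}

Let $\phi:M^n\to\mathbb R^{n+1}$ be a smooth isometric immersion with local
unit normal $\xi$ and Weingarten operator $A=-d\xi$. Put
\[
H=\frac1n\trace A,\qquad S=\trace A^2,\qquad \lambda=-\frac n2H,
\]
so that $\overrightarrow H=H\xi$ and $\trace A=-2\lambda$. Our conventions
are $\Delta=-\diver\nabla$ and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The equations of Gauss and
Codazzi read
\[
R(X,Y)Z=\langle AY,Z\rangle AX-\langle AX,Z\rangle AY,
\qquad (\nabla_XA)Y=(\nabla_YA)X .
\]
The following characterization is well known.

\begin{proposition}
The immersion $\phi$ is biharmonic exactly when
\begin{equation}\label{bih}
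\diver\nabla\lambda=S\lambda,\qquad A\nabla\lambda=\lambda\nabla\lambda .
\end{equation}
\end{proposition}

\begin{proof}
The Codazzi equation gives $\diver A=n\nabla H$, so
$\Delta\xi=S\xi+n\nabla H$. Hence
\[
\Delta(H\xi)=(\Delta H+SH)\xi+2A\nabla H+nH\nabla H ,
\]
and \eqref{bih} expresses the vanishing of the normal and tangential parts.
\end{proof}

\begin{lemma}\label{geodesic}
Let $\phi$ be biharmonic. On an open set where $\nabla\lambda\ne0$, put
$e=\nabla\lambda/|\nabla\lambda|$ and $BX=-\nabla_Xe$. Then $\nabla_ee=0$,
the operator $B$ is symmetric and commutes with $A$, and
\begin{equation}\label{matrix}
\nabla_eA=(A-\lambda)B,\qquad \nabla_eB=B^2+\lambda A
\qquad\text{on }e^\perp .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $Ae=\lambda e$ and using the Codazzi equation, we get
\begin{equation}\label{codazzi}
(\nabla_eA)X=(\nabla_XA)e=e(\lambda)\langle X,e\rangle e+(A-\lambda)BX
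\end{equation}
for every $X$. This contains the first equation of \eqref{matrix}. Since
$\nabla_eA$ is symmetric, it also shows that
\begin{equation}\label{sym}
(A-\lambda)B=B^*(A-\lambda).
\end{equation}

The smooth field $Y=Be=-\nabla_ee$ is orthogonal to $e$, and \eqref{sym}
applied to $e$ gives $AY=\lambda Y$. Differentiate this relation along $e$,
take the inner product with $Y$, and use \eqref{codazzi}:
\[
e(\lambda)|Y|^2=\langle(\nabla_eA)Y,Y\rangle
=\langle BY,(A-\lambda)Y\rangle=0 .
\]
As $e(\lambda)=|\nabla\lambda|>0$, we obtain $Be=-\nabla_ee=0$. On
$e^\perp$, the operator $B$ is the Weingarten operator of the level sets of
$\lambda$ in $M$. Thus $B$ is symmetric, and it commutes with $A$ by
\eqref{sym}. Finally, for $X\perp e$ the Gauss equation gives
\[
\lambda AX=R(X,e)e=\nabla_e(BX)+B[X,e]=(\nabla_eB)X-B^2X. \qedhere
\]
\end{proof}

From now on, indices run from $2$ to $n$.

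\begin{lemma}\label{system}
If $\phi$ is biharmonic and not minimal, then there are smooth functions
$\lambda,\lambda_i,\omega_i$ on an open interval containing $0$ such that
$\lambda(0)>0$, $\lambda'(0)>0$ and
\begin{gather}
\lambda_i'=(\lambda_i-\lambda)\omega_i,\qquad
\omega_i'=\omega_i^2+\lambda\lambda_i,\label{pairs}\\
\lambda_2+\dots+\lambda_n=-3\lambda,\label{tr}\\
\lambda''=\lambda'\sum_i\omega_i+\lambda S,\qquad
\text{where }S=\lambda^2+\sum_i\lambda_i^2.\label{normal}
\end{gather}
\end{lemma}

\begin{proof}
For a suitable sign of $\xi$, we have $\lambda>0$ on a nonempty open set.
There $S\lambda>0$, so by \eqref{bih} this set contains a point $p$ with
$\nabla\lambda(p)\ne0$. Let $\gamma(t)$ be the integral curve of $e$ with
$\gamma(0)=p$, and write $\lambda(t)$ for $\lambda(\gamma(t))$. Then
$\lambda(0)>0$ and $\lambda'(0)>0$.

By Lemma \ref{geodesic}, the space $e^\perp$ at $p$ has an orthonormal
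basis that diagonalizes both $A$ and $B$, and parallel transport along
$\gamma$ extends it to a frame of $e^\perp$. In this frame, \eqref{matrix}
becomes the matrix system
\[
A'=(A-\lambda)B,\qquad B'=B^2+\lambda A ,
\]
in which we regard $\lambda(t)$ as given. Solving \eqref{pairs} produces a
diagonal solution with the same initial values. By uniqueness, $A$ and $B$
are diagonal near $t=0$, and their entries $\lambda_i$ and $\omega_i$
satisfy \eqref{pairs}. Equation \eqref{tr} is the identity
$\trace A=-2\lambda$ on the full tangent space. Equation \eqref{normal} is
the first equation of \eqref{bih}, because $\nabla\lambda=e(\lambda)e$ and
$\diver e=-\sum_i\omega_i$.
\end{proof}

\section{Two key lemmas}

The hypersurface plays no further role, and we work only with the functions
of Lemma \ref{system}. We use two standard facts about a system $z'=F(z)$
with $F:\mathbb R^N\to\mathbb R^N$ polynomial
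\cite[Sections 2.6 and 4.1]{Te}: its solutions are real analytic, and a
solution that is bounded on a finite interval $[0,b)$ extends beyond $b$.

\begin{lemma}\label{continuation}
The functions $\lambda,\lambda_i,\omega_i$ continue to a solution of
\eqref{pairs}--\eqref{normal} on an interval $[0,b)$, $0<b\le\infty$, such
that $b=\infty$ or one of the functions $\lambda_i,\omega_i$ is unbounded.
\end{lemma}

\begin{proof}
Take \eqref{tr} as the definition of $\lambda$. Then \eqref{pairs} is a
polynomial system for the $\lambda_i$ and $\omega_i$. Let $[0,b)$ be the
maximal forward interval of our solution. The two sides of \eqref{normal}
are analytic and agree near $0$, so they agree on $[0,b)$.
\end{proof}

\begin{lemma}\label{majorants}
There are functions $r_i$ on $[0,b)$ and a constant $\delta>0$ such that
\begin{equation}\label{r}
r_i'=\omega_ir_i,\qquad r_i\ge\max\{1,|\lambda_i|,|\omega_i|\},\qquad
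\lambda'\ge\delta\,r_2\cdots r_n .
\end{equation}
Moreover, the quotients $q_i=(\lambda-\lambda_i)/r_i$ satisfy
\begin{equation}\label{q}
q_i'=\lambda'/r_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $r_i$ be a positive solution of $r_i'=\omega_ir_i$ with
$r_i^2\ge\lambda_i^2+\omega_i^2$ at $t=0$. By \eqref{pairs},
\[
(\lambda_i^2+\omega_i^2)'=2\omega_i(\lambda_i^2+\omega_i^2),\qquad
(\lambda-\lambda_i)'=\omega_i(\lambda-\lambda_i)+\lambda' .
\]
The first identity shows that $(\lambda_i^2+\omega_i^2)/r_i^2$ is constant,
so $|\lambda_i|,|\omega_i|\le r_i$ on $[0,b)$. The second gives \eqref{q}.

With $P=r_2\cdots r_n$, equation \eqref{normal} reads
$(\lambda'/P)'=\lambda S/P$. As long as $\lambda>0$, we therefore have
$\lambda'/P\ge\delta:=\lambda'(0)/P(0)>0$. So $\lambda$ cannot have a first
zero, and $\lambda>0$ and $\lambda'\ge\delta P$ hold on all of $[0,b)$.

Since $\lambda_i\le r_i$, we now have
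\begin{equation}\label{TK}
\frac1{r_i}\le\frac{1+q_i}{\lambda},\qquad
\Big(\frac{1+q_i}{\lambda}\Big)'
=\frac{\lambda'}{\lambda^2}\Big(\frac{\lambda_i}{r_i}-1\Big)\le0 .
\end{equation}
Thus each $r_i$ has a positive lower bound. Multiplying the $r_i$ by a
large constant and decreasing $\delta$, we achieve $r_i\ge1$ and keep the
other assertions.
\end{proof}

\begin{remark}
The estimate \eqref{TK} has a classical meaning. The curve
$\phi\circ\gamma$ is planar, with curvature $\lambda$. If
$r_i^2=\lambda_i^2+\omega_i^2$, then $1/r_i$ is the distance from the
moving point to a fixed line in that plane, and $(1+q_i)/\lambda$ is the
largest signed distance from this line to a point of the osculating circle.
So \eqref{TK} reflects the Tait--Kneser theorem on nested osculating
circles \cite{GTT}, whose relevance to the problem is noted in \cite{Wang}.
\end{remark}

\section{Proof of the main theorem}

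\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Suppose that $\phi$ is not minimal, and take the functions on $[0,b)$ given
by Lemmas \ref{system}, \ref{continuation} and \ref{majorants}.

If every $r_i$ were integrable on $[0,b)$, then $b$ would be finite because
$r_i\ge1$, and every $r_i$ would be bounded because
$(\log r_i)'=\omega_i\le r_i$. As $|\lambda_i|,|\omega_i|\le r_i$, this
would contradict Lemma \ref{continuation}. After renumbering, we may
therefore assume that
\begin{equation}\label{diverge}
\int_0^b r_2\,dt=\infty .
\end{equation}

By \eqref{r} and \eqref{q},
\begin{equation}\label{growth}
\lambda'\ge\delta r_2,\qquad q_j'\ge\delta r_2\quad(j\ge3).
\end{equation}
Hence, as $t\to b$, we have $\lambda\to\infty$ and
$\lambda/r_j\ge q_j-1\to\infty$ for $j\ge3$. Since $|\lambda_j|\le r_j$, it
follows that $\lambda_j/\lambda\to0$ for $j\ge3$, and \eqref{tr} gives
$\lambda_2/\lambda\to-3$.

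For $t$ close to $b$ we thus have $-4\lambda\le\lambda_2\le-\lambda$, and
so
\begin{equation}\label{last}
0<q_2\le\frac{2|\lambda_2|}{r_2}\le2,\qquad
(\log q_2)'=\frac{\lambda'}{\lambda-\lambda_2}\ge\frac15(\log\lambda)' .
\end{equation}
Because $\lambda\to\infty$, the second estimate forces $q_2\to\infty$,
which contradicts the first.
\end{proof}

\begin{remark}
This argument takes the place of \cite[Lemma 3.3]{FHY}, where the functions
$\rho_i=1/r_i$ are used and where counterparts of the differential
inequalities in \eqref{growth} and \eqref{last} already occur. There an
index is extracted from the trace relation along a sequence of times, and
its quotient $q_i$ is confined between two positive constants. Bounds are
then proved in turn for the other pairs $(\lambda_j,\omega_j)$, for
$\lambda$ and for the remaining pair, after which finite and infinite $b$
are excluded separately. Choosing the index by \eqref{diverge} removes the
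extraction, the successive bounds and the final case distinction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab} Abraham, \emph{Every biharmonic hypersurface in Euclidean
space is minimal}, preprint, 2026 (as cited in \cite{FHY}).

\bibitem{BSV} H. Bibi, M. Soret and M. Ville, \emph{Biharmonic
hypersurfaces in Euclidean spaces}, arXiv:2410.13546.

\bibitem{Chen} B.-Y. Chen, \emph{Some open problems and conjectures on
submanifolds of finite type}, Soochow J. Math. \textbf{17} (1991),
169--188.

\bibitem{Dim} I. Dimitri\'c, \emph{Submanifolds of $E^m$ with harmonic mean
curvature vector}, Bull. Inst. Math. Acad. Sinica \textbf{20} (1992),
53--65.

\bibitem{EL} J. Eells and L. Lemaire, \emph{Selected topics in harmonic
maps}, CBMS Regional Conf. Ser. in Math. 50, Amer. Math. Soc., 1983.

\bibitem{Fu} Y. Fu, \emph{Biharmonic hypersurfaces with three distinct
principal curvatures in Euclidean space}, Tohoku Math. J. \textbf{67}
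(2015), 465--479.

\bibitem{FH} Y. Fu and M.-C. Hong, \emph{Biharmonic hypersurfaces with
constant scalar curvature in space forms}, Pacific J. Math. \textbf{294}
(2018), 329--350.

\bibitem{FHY} Y. Fu, M.-C. Hong and D. Yang, \emph{Biharmonic hypersurfaces
in space forms}, arXiv:2610.04165.

\bibitem{FHZ} Y. Fu, M.-C. Hong and X. Zhan, \emph{On Chen's biharmonic
conjecture for hypersurfaces in $\mathbb R^5$}, Adv. Math. \textbf{383}
(2021), 107697; arXiv:2006.07612.

\bibitem{FHZ2} Y. Fu, M.-C. Hong and X. Zhan, \emph{Biharmonic conjectures
on hypersurfaces in a space form}, Trans. Amer. Math. Soc. \textbf{376}
(2023), 8411--8445.

\bibitem{GTT} \'E. Ghys, S. Tabachnikov and V. Timorin, \emph{Osculating
curves: around the Tait--Kneser theorem}, Math. Intelligencer \textbf{35}
(2013), 61--66.

\bibitem{HV} T. Hasanis and T. Vlachos, \emph{Hypersurfaces in $E^4$ with
harmonic mean curvature vector field}, Math. Nachr. \textbf{172} (1995),
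145--169.

\bibitem{Jiang} G. Y. Jiang, \emph{Some non-existence theorems of
2-harmonic isometric immersions into Euclidean spaces}, Chinese Ann. Math.
Ser. A \textbf{8} (1987), 377--383.

\bibitem{KU} N. Koiso and H. Urakawa, \emph{Biharmonic submanifolds in a
Riemannian manifold}, Osaka J. Math. \textbf{55} (2018), 325--346.

\bibitem{MOR} S. Montaldo, C. Oniciuc and A. Ratto, \emph{On cohomogeneity
one biharmonic hypersurfaces into the Euclidean space}, J. Geom. Phys.
\textbf{106} (2016), 305--313.

\bibitem{Te} G. Teschl, \emph{Ordinary differential equations and dynamical
systems}, Grad. Stud. Math. 140, Amer. Math. Soc., 2012.

\bibitem{Wang} Z. Wang, \emph{Minimality and nonlinear spectral rigidity of
hypersurfaces in real space forms}, arXiv:2610.00214.

\end{thebibliography}

\end{document}
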